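\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\def\eq#1{Eq.~(\ref{#1})}
\def\pom{{I\!\!P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\title{Summing all Pomeron diagrams in a model of soft interactions at high energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Gotsman--Levin--Maor model of soft interactions rests on an approximate sum of large Pomeron loops. We show that the sum of \emph{all} diagrams of its Pomeron calculus, at any coupling and any rapidity, equals the large loop amplitude averaged over three parameters, with a positive weight that does not depend on the colliding hadrons. The identity behind this result gives a closed formula which differs from the exact amplitude by at most a factor $\exp(2\gamma\Delta Y)$, where $\gamma=G_{3\pom}^2/\Delta^2$. It also gives the small loop corrections to every order in $\gamma$, with a proven remainder that is uniform in the hadron vertices. This expansion holds up to rapidities of any power of $1/\gamma$, and at all rapidities when the four Pomeron vertex of the parton cascade is included. A weaker bound is proved for an arbitrary Pomeron slope. We correct the formula for the net diagrams used in the model, and remove a recently reported disagreement between resummed Pomeron loops and the exact $S$-matrix.
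\end{abstract}

\noindent PACS numbers: 13.85.-t, 11.55.Jy, 12.40.Nn

\section{Introduction}

The description of the LHC data by a Pomeron with a large intercept $\Delta$ requires strong shadowing, and hence a summation of Pomeron interactions. Gotsman, Levin and Maor (GLM)~\cite{GLM,GLM10} built a two channel model in which the slope $\alpha'_\pom$ is neglected and only the triple Pomeron vertex is kept. They summed the diagrams in the Mueller--Patel--Salam--Iancu (MPSI) approximation~\cite{MPSI,LMP}, which retains the loops that span the whole rapidity interval. The range of validity, $Y\lesssim1/\gamma$, was estimated from the first neglected terms.

We first recall what is known about this summation.
\begin{itemize}
\item \emph{Exact solutions.} The theory at $\alpha'_\pom=0$ has an expansion in the eigenfunctions of its Hamiltonian~\cite{AAJ,KL,BMMSX,BV}. This gives the asymptotic grey disc and its slow decay by tunnelling. Where shadowing sets in, many eigenstates contribute, and the comparison with the MPSI formula has been numerical~\cite{GLM10,KL}. All loops have also been included numerically for $\alpha'_\pom\neq0$~\cite{KBB}. In population dynamics the analogue of the MPSI formula is known as a limit theorem at vanishing noise~\cite{BCHK,AC}.

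\item \emph{Recent resummations.} Later models~\cite{GLM14,GLP} use either the MPSI or the classical approximation. For the unitary toy model, which has a different Hamiltonian, the multi-Pomeron series was resummed in Ref.~\cite{KLL}. On this basis Levin~\cite{LEV} argued that large loops can be trusted over a wide range of energy, and that small loops mainly shift the multi-Pomeron intercepts. Roa~\cite{ROA} confirmed the resummation numerically for that model. For the cascade with splitting and merging, however, he found that the resummed $S$-matrix tends to zero while the exact one tends to a constant.
\end{itemize}

The goal of this paper is to replace these estimates by an exact relation and by proven bounds. We obtain four results:
\begin{itemize}
\item an exact formula for the sum of all triple Pomeron diagrams, \eq{EXACT};
\item a closed approximation with an explicit error bound, valid for all values of the couplings, \eq{BOUND};
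\item its corrections to all orders, with a remainder that stays small far beyond $Y\sim1/\gamma$, \eq{ALL};
\item an error bound for the MPSI approximation at any $\alpha'_\pom$, \eq{SLOPE}.
\end{itemize}
To our knowledge all four are new. The next section collects the known material that we need. In section 3 we derive the results, and in section 4 we apply them to the observables.

\section{Theoretical background}

\subsection{The Pomeron calculus (Refs.~\cite{AAJ,BMMSX})}

For $\alpha'_\pom=0$ different points of the transverse plane evolve independently. We consider one of them, and restore the impact parameter in sections 3.6 and 4.1. Let $A$ be the imaginary part of the elastic amplitude for hadrons with eikonal vertices $g_1$ and $g_2$. The sum of all diagrams is defined by
\begin{equation}
\frac{\partial A}{\partial Y}=\left(\Delta g_1-G_{3\pom}g_1^2\right)\frac{\partial A}{\partial g_1}
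+\left(G_{3\pom}g_1-G_{4\pom}g_1^2\right)\frac{\partial^2A}{\partial g_1^2},
\qquad A|_{Y=0}=1-e^{-g_1g_2},
\end{equation}
where $A$ is bounded and vanishes at $g_1=0$. In the variables
\begin{equation}\label{VAR}
t=\Delta Y,\quad \gamma=\frac{G_{3\pom}^2}{\Delta^2},\quad
\kappa=\frac{\Delta\,G_{4\pom}}{G_{3\pom}^2},\quad
a_i=\frac{\Delta\,g_i}{G_{3\pom}},\quad x=\gamma a_1 ,
\end{equation}
it takes the form
\begin{equation}\label{EVOL}
\partial_tA=LA,\qquad L=x(1-x)\,\partial_x+\gamma x(1-\kappa x)\,\partial_x^2,\qquad A|_{t=0}=1-e^{-a_2x}.
\end{equation}
The GLM model has $\kappa=0$, while $\kappa=1$ is the parton cascade with splitting and merging. We take $0\le\kappa\le1$, $0\le x\le1/\kappa$ and $a_2\ge0$ throughout.

The operator $L$ generates the It\^o process
\begin{equation}\label{X}
dX=X(1-X)\,dt+\sqrt{2\gamma X(1-\kappa X)}\;dB,\qquad X_0=x,
\end{equation}
which is absorbed at $X=0$. Here and below $B$, with or without an index, is a standard Brownian motion. We write $P_tf(x)=\av{f(X_t)}$.

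\subsection{The comparison principle}

Let $F(t,x)\ge0$ be bounded and continuous, with $F(t,0)=0$ and with continuous $\partial_tF$, $\partial_xF$, $\partial_x^2F$ for $t,x>0$. Suppose that
\begin{equation}\label{CP1}
-\epsilon_-(t)\,F\;\le\;(L-\partial_t)F\;\le\;\epsilon_+(t)\,F .
\end{equation}
By It\^o's formula, $F(t-r,X_r)\exp(-\int_{t-r}^t\epsilon_+)$ is a bounded supermartingale in $r$, and $F(t-r,X_r)\exp(\int_{t-r}^t\epsilon_-)$ is a bounded submartingale. Comparing $r=0$ with $r=t$ we get
\begin{equation}\label{CP2}
e^{-\int_0^t\epsilon_-}\,F(t,x)\;\le\;\big(P_tF(0,\cdot)\big)(x)\;\le\;e^{\int_0^t\epsilon_+}\,F(t,x).
\end{equation}
In particular, the solution of \eq{EVOL} is unique and equals $1-\av{e^{-a_2X_t}}$.

\subsection{The MPSI amplitude (Refs.~\cite{GLM,MPSI,LMP})}

In a long cascade without merging that starts from one parton, the multiplicity divided by its mean has an exponential distribution. For $k$ initial partons we get the sum $\Gamma_k$ of $k$ such variables, with density $w^{k-1}e^{-w}/(k-1)!$, and $\Gamma_0=0$. An eikonal vertex corresponds to Poisson weights $p_k(\mu)=e^{-\mu}\mu^k/k!$. We denote by $W_\mu$ the variable that equals $\Gamma_k$ with probability $p_k(\mu)$, so that
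\begin{equation}\label{W}
\av{e^{-qW_\mu}}=\exp\left(-\frac{\mu\,q}{1+q}\right).
\end{equation}
The MPSI amplitude describes the scattering of two independent cascades:
\begin{align}
\N(T;\mu,\nu)&=1-\av{e^{-T\,W_\mu W'_\nu}}\nonumber\\
&=\int_0^\infty dw\,e^{-\nu-w}\sqrt{\frac{\nu}{w}}\,I_1\!\left(2\sqrt{\nu w}\right)
\left\{1-\exp\left(-\frac{\mu\,Tw}{1+Tw}\right)\right\}.\label{N}
\end{align}
For small $\mu$ and $\nu$ it reduces to $\mu\nu\,G(T)$, where
\begin{equation}\label{G}
G(T)=1-\av{e^{-T\Gamma_1\Gamma_1'}}=1-\frac1T\,e^{1/T}\,\Gamma\!\left(0,\frac1T\right)
\end{equation}
is the dressed Pomeron of Ref.~\cite{GLM}.

\section{General features of the solution}

\subsection{The main identity}

We introduce a family of MPSI amplitudes with three parameters,
\begin{equation}\label{M}
\M(x;v_1,z,v_2)=\N\!\left(\gamma v_1v_2\,e^{z};\ \frac{a_1}{v_1},\ \frac{a_2}{v_2}\right).
\end{equation}
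Here $z$ plays the role of $\Delta Y$, while $v_1>0$ and $v_2>0$ rescale the triple Pomeron vertex in the two cascades. We write $\partial_1=\partial/\partial v_1$ and $\partial_2=\partial/\partial v_2$. Our aim is to express $L\M$ through derivatives with respect to these parameters.

Averaging over $W_\mu$ with \eq{W}, we have $\M=\av{h}$, where
\begin{equation}\label{H}
h=1-e^{-u},\qquad u=\frac{x\,c}{1+\gamma v_1c},\qquad c=e^zC,\qquad C=v_2\,W_{a_2/v_2}.
\end{equation}
Since $\av{e^{-qC}}=\exp[-a_2q/(1+v_2q)]$, the variable $C$ is distributed as Feller's diffusion with generator $C\partial_C^2$, started at $a_2$ and taken at time $v_2$. Therefore $\M$ extends continuously to $\M(x;0,0,0)=1-e^{-a_2x}$, and
\begin{equation}\label{D2}
e^{-z}\,\partial_2\M=\av{c\,\partial_c^2h}.
\end{equation}

Put $\rho=\gamma v_1c/(1+\gamma v_1c)$, so that $0\le\rho<1$. Differentiation of \eq{H} gives
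\begin{align}
\partial_zh&=(1-\rho)\,u\,e^{-u}, &
\partial_z^2h&=(1-\rho)\left[(1-2\rho)u-(1-\rho)u^2\right]e^{-u},\nonumber\\
v_1\partial_1h&=-\rho\,u\,e^{-u}, &
v_1\partial_1\partial_zh&=-\rho(1-\rho)\,(2u-u^2)\,e^{-u},\label{DER}\\
&& v_1^2\partial_1^2h&=\rho^2\,(2u-u^2)\,e^{-u}.\nonumber
\end{align}
We define
\begin{align}
K_3&=3\partial_z^2-\partial_z-3v_1\partial_1\partial_z+v_1^2\partial_1^2+2v_1\partial_1,\nonumber\\
K_4&=\partial_z^2-\partial_z-2v_1\partial_1\partial_z+v_1^2\partial_1^2+2v_1\partial_1,
\end{align}
and find from \eq{DER} that
\begin{equation}\label{KH}
K_3h=\left[2(1-\rho)^2u-(3-3\rho+\rho^2)\,u^2\right]e^{-u},\qquad K_4h=-u^2e^{-u}.
\end{equation}
For $c>0$ we have $x=\gamma v_1u/\rho$ and $1/c=\gamma v_1(1-\rho)/\rho$, while $c=0$ does not contribute. Three of the four terms in $L$ follow at once:
\begin{equation}
x\partial_xh=(\partial_z-v_1\partial_1)h,\qquad \gamma x\partial_x^2h=\partial_1h,\qquad x^2\partial_x^2h=K_4h.
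\end{equation}
For the fourth we compare
\begin{equation}
-x^2\partial_xh=-\gamma v_1\frac{u^2}{\rho}\,e^{-u},\qquad
c\,\partial_c^2h=\frac{(\partial_z^2-\partial_z)h}{c}=-\gamma v_1\left[2(1-\rho)^2u+\frac{(1-\rho)^3}{\rho}u^2\right]e^{-u}.
\end{equation}
As $1-(1-\rho)^3=\rho\,(3-3\rho+\rho^2)$, this means that $-x^2\partial_xh=c\,\partial_c^2h+\gamma v_1K_3h$. We add the four terms, average over $C$ and use \eq{D2}. The result is
\begin{equation}\label{MAIN}
L\,\M=(\LL_0+\gamma\LL_1)\,\M,\qquad
\LL_0=(1-v_1)\partial_1+\partial_z+e^{-z}\partial_2,\qquad
\LL_1=v_1K_3-\kappa K_4 .
\end{equation}
\eq{MAIN} is exact, and the operators on its right hand side contain neither $a_1$ nor $a_2$. Relations of this type are known in probability theory as intertwinings~\cite{RP}.

\subsection{Summing all loops}

Let $\kappa=0$. The second order part of $K_3$ is the form $3p^2-3pq+q^2$ in $p=\partial_z$ and $q=v_1\partial_1$, which is positive definite. Hence $\LL_0+\gamma\LL_1$ generates a diffusion $\xi_t=(v_1,z,v_2)$:
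\begin{align}
dv_1&=(1-v_1+2\gamma v_1^2)\,dt+v_1\sqrt{2\gamma v_1}\;dB_1,\nonumber\\
dz&=(1-\gamma v_1)\,dt+\sqrt{\gamma v_1/2}\;\big(\sqrt3\,dB_2-3\,dB_1\big),\label{SDE}\\
dv_2&=e^{-z}\,dt,\qquad \xi_0=(0,0,0),\nonumber
\end{align}
with independent $B_1$ and $B_2$. The first equation is closed and has locally Lipschitz coefficients. It therefore has a unique solution up to the time $\zeta$ at which $v_1\to\infty$, and $z$ and $v_2$ follow by integration. This equation has the form $dv_1=dt+v_1\,dK$, so that $v_1={\cal E}_t\int_0^t{\cal E}_r^{-1}dr$, where ${\cal E}>0$ is the stochastic exponential of $K$. Thus $v_1$ and $v_2$ are positive for $0<t<\zeta$.

Consider $F(t,x)=\av{\M(x;\xi_t)\,\Theta(\zeta-t)}$. From $u^k/k!\le e^u-1$ for $k\ge1$, and from $u\le x/(\gamma v_1)$, we have
\begin{equation}\label{BERN}
\left|x^k\partial_x^k\M\right|\le k!\,\M\le k!\left(1-e^{-x/(\gamma v_1)}\right).
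\end{equation}
In particular $|L\M|\le1+x+2\gamma/x$ for all values of the parameters.

Fix $x>0$ and apply It\^o's formula to $\M(x;\xi_r)$ for $t'\le r\le t$, stopping when $v_1$ reaches a level $n$. By \eq{MAIN} the drift is $L\M$. Both $\M$ and $L\M$ are bounded, so the martingale part has zero mean. Now let $t'\to0$ and $n\to\infty$. By \eq{BERN}, $\M$ tends to zero on the stopped trajectories, and dominated convergence gives
\begin{equation}
F(t,x)=1-e^{-a_2x}+\int_0^tdr\av{L\M(x;\xi_r)\,\Theta(\zeta-r)}=1-e^{-a_2x}+\int_0^tdr\,LF(r,x).
\end{equation}
\eq{BERN} allows $L$ to be taken outside the average. It also shows that the $x$-derivatives of $\M$ vanish as $r\to\zeta$, so that those of $F$ are continuous. Finally, $F$ decreases monotonically to zero as $x\to0$, and by Dini's theorem it does so uniformly on bounded intervals of $t$. Thus $F$ meets the conditions of section 2.2 with $\epsilon_\pm=0$.

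We arrive at our first result. \emph{In the triple Pomeron calculus, for all $\gamma>0$, $t>0$ and $a_1,a_2\ge0$,}
\begin{equation}\label{EXACT}
\boxed{\;A(t;a_1,a_2)=\av{\N\!\left(\gamma v_1v_2\,e^{z};\ \frac{a_1}{v_1},\ \frac{a_2}{v_2}\right)\Theta(\zeta-t)},\;}
\end{equation}
\emph{where the average is over the solution of \eq{SDE} at time $t$.}

The whole effect of the diagrams omitted in the MPSI approximation is to make the intercept and the two vertices fluctuate, and to supply the survival factor $\Theta$. One distribution serves for all Good--Walker states, all impact parameters and all targets. By It\^o's formula $1/v_1$ obeys \eq{X}, so $\zeta$ is the time of absorption at $X=0$. This is how the tunnelling of Refs.~\cite{AAJ,BMMSX} enters.

\subsection{The accuracy of the large loop approximation}

We return to general $\kappa$. The flow of $\LL_0$ from the origin is $v_1=v_2=\theta\equiv1-e^{-t}$, $z=t$. It defines the amplitude
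\begin{equation}\label{A0}
A_0(t)=\N\!\left(T;\ \frac{a_1}{\theta},\ \frac{a_2}{\theta}\right),\qquad T=\gamma\,\theta^2e^t,
\end{equation}
which satisfies the initial condition exactly. By \eq{MAIN}, $(L-\partial_t)A_0=\gamma\av{\LL_1h}$, and by \eq{KH},
\begin{equation}
\LL_1h=\left\{2v_1(1-\rho)^2u+\left[\kappa-v_1(3-3\rho+\rho^2)\right]u^2\right\}e^{-u}.
\end{equation}
For $0\le v_1\le1$ this gives
\begin{equation}\label{L1B}
-2h\;\le\;-3u^2e^{-u}\;\le\;\LL_1h\;\le\;(2u+u^2)\,e^{-u}\;\le\;2h .
\end{equation}
The first inequality holds because the maximum of $u^2/(e^u-1)$ is $0.648<2/3$. Hence \eq{CP1} is satisfied with $\epsilon_\pm=2\gamma$. \emph{For all $\gamma$, $t$, $a_1$, $a_2$ and $0\le\kappa\le1$,}
\begin{equation}\label{BOUND}
\boxed{\;e^{-2\gamma\Delta Y}\,A_0\;\le\;A\;\le\;e^{2\gamma\Delta Y}\,A_0 .\;}
\end{equation}
The bound is relative, so it remains useful in the periphery, where $A$ is small. It covers dilute and dense systems alike.

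\subsection{Small loops to all orders}

\eq{BOUND} loses its force at $t\sim1/\gamma$. We now show that $A_0$ remains accurate beyond this point, and construct all the corrections to it. In this subsection ${\cal C}$ denotes constants that do not depend on $t$, $\gamma$, $a_1$ or $a_2$.

\subsubsection{The recursion}

Let $\M_{ijl}(t)$ be the derivative $\partial_1^i\partial_z^j\partial_2^l\M$ at the point $(\theta,t,\theta)$. Differentiating \eq{MAIN} with respect to the parameters, we obtain
\begin{equation}
(L-\partial_t)\M_{ijl}=-i\,\M_{ijl}+e^{-t}\sum_{m=1}^j(-1)^m\binom jm\M_{i,j-m,l+1}
+\gamma\,\partial_1^i\partial_z^j\partial_2^l\LL_1\M .
\end{equation}
We look for corrections $A_n$ with coefficients $c^{(n)}$, and define $r^{(n)}$ and $R_n$ by the Leibniz rule:
\begin{equation}\label{AN}
A_n=\sum_{ijl}c^{(n)}_{ijl}(t)\,\M_{ijl},\qquad
R_n=\sum_{ijl}c^{(n)}_{ijl}\,\partial_1^i\partial_z^j\partial_2^l\LL_1\M\equiv\sum_{ijl}r^{(n)}_{ijl}(t)\,\M_{ijl}.
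\end{equation}
For $n=0$ the only coefficient is $c^{(0)}_{000}=1$. For $n\ge1$ we require
\begin{equation}\label{REC}
\Big(\frac{d}{dt}+i\Big)c^{(n)}_{ijl}=r^{(n-1)}_{ijl}+e^{-t}\sum_{m\ge1}(-1)^m\binom{j+m}{m}c^{(n)}_{i,j+m,l-1},
\qquad c^{(n)}_{ijl}(0)=0,
\end{equation}
where $i$ is the integer index and the sum is absent for $l=0$. These equations are solved successively in $n$ and $l$. The solutions are polynomials in $t$ and $e^{-t}$, and vanish for $i+j+l>2n$. By construction,
\begin{equation}\label{RES}
F_N=\sum_{n=0}^N\gamma^nA_n\qquad\mbox{satisfies}\qquad(L-\partial_t)F_N=\gamma^{N+1}R_N .
\end{equation}

Every term of $\LL_1$ is a multiple of $v_1^{d+m}\partial_1^m\partial_z^k$, with $d=0$ or $1$ and $1\le m+k\le2$. In \eq{AN} such a term turns $\M_{ijl}$ into multiples of $\theta^{\,d+i'-i}\M_{i',j+k,l}$, with $i'\ge m$ and $d+i'-i\ge0$. So $j$ never decreases, and $r^{(n)}_{00l}=0$.

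Put $\chi_0=1$, and $\chi_j=1+t$ for $j\ge1$. Induction in $n$ and $l$ gives
\begin{equation}\label{CB}
\big|c^{(n)}_{ijl}\big|\le{\cal C}\,\theta^{\,i+l+1}\chi_j^{\,n}\quad(n\ge1),\qquad
\big|r^{(n)}_{ijl}\big|\le{\cal C}\,\theta^{\,i+l}\chi_j^{\,n}\quad(n\ge0).
\end{equation}
Indeed, the bound on $r^{(n)}$ follows from that on $c^{(n)}$ by the rule just stated. For $t\le1$ the right hand side of \eq{REC} is $O(\theta^{i+l})$, and integration adds one power of $\theta$. For $t\ge1$ the last term of \eq{REC} is integrable, and there are three cases for the first:
\begin{itemize}
\item for $j\ge1$, integration adds at most one power of $t$;
\item for $j=0$ and $i\ge1$, it is bounded and the equation is damped;
\item for $j=i=0$, it vanishes.
\end{itemize}
Thus a growing power of $t$ always comes with a derivative $\partial_z=T\partial_T$. We show next that this derivative suppresses it in the saturation region.

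\subsubsection{Derivatives of the MPSI amplitude}

Let $\phi$ be smooth on $[0,\infty)$ with bounded derivatives and $\phi(0)=0$. Suppose that $|w^m\phi^{(m)}(w)|\le\psi(w)$ for $0\le m\le i$, and that $\av{\psi(\Gamma_k)}\le\beta_k$ with $\beta_1\le\beta_2\le\dots$. Then
\begin{equation}\label{POIS}
\left|\mu^i\partial_\mu^i\av{\phi(W_\mu)}\right|\le{\cal C}\sum_{k\ge1}p_k(\mu)\,\beta_k .
\end{equation}
For $i=0$ this is immediate. For $i\ge1$ put $\phi_k=\av{\phi(\Gamma_k)}$ and $\delta\phi_k=\phi_{k+1}-\phi_k$. We have
\begin{equation}
\mu^i\partial_\mu^i\av{\phi(W_\mu)}=\sum_{k\ge0}p_{k+i}\,\frac{(k+i)!}{k!}\,\delta^i\phi_k,\qquad
\delta^i\phi_k=\av{\phi^{(i)}(\Gamma_{k+i})},
\end{equation}
where the second equality is an integration by parts. For $k\ge1$ it gives $|\delta^i\phi_k|\le\beta_k\,(k-1)!/(k+i-1)!$, so the $k$-th term is at most $(i+1)\,p_{k+i}\beta_{k+i}$. For $k=0$ we use $|\delta^i\phi_0|\le2^i\beta_i$. This proves \eq{POIS}.

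We apply \eq{POIS} to $(T\partial_T)^j(1-e^{-Tww'})$, first in $w'$ and then in $w$. This function and its logarithmic derivatives in $w$ and $w'$ are bounded by ${\cal C}(1-e^{-Tww'})$. The latter increases in both variables, so we may take $\beta_k=\av{\psi(\Gamma_k)}$. It follows that
\begin{equation}\label{NB}
\left|(T\partial_T)^j(\mu\partial_\mu)^i(\nu\partial_\nu)^l\N\right|\le{\cal C}\,\N .
\end{equation}
For $j\ge1$ the same functions are also bounded by ${\cal C}(Tww')^{-1/2}$, and $\langle\Gamma_k^{-1/2}\rangle\le\sqrt\pi$. The left hand side of \eq{NB} is then at most ${\cal C}\,T^{-1/2}(1-e^{-\mu})(1-e^{-\nu})$. Moreover, $\N\ge G(1)(1-e^{-\mu})(1-e^{-\nu})$ for $T\ge1$.

On the family of \eq{M} we have $v_1\partial_1=T\partial_T-\mu\partial_\mu$ and $v_2\partial_2=T\partial_T-\nu\partial_\nu$. We conclude that
\begin{equation}\label{MB}
\theta^{\,i+l}\,|\M_{ijl}|\le{\cal C}\,A_0\times
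\begin{cases}1,&j=0,\\ \min\left(1,T^{-1/2}\right),&j\ge1.\end{cases}
\end{equation}

\subsubsection{The remainder}

Let $\gamma\le1/e$, $t_*=\ln(1/\gamma)$ and $\ell=1+\min(t,t_*)$. For $t\ge t_*$ we have $T\ge(1-1/e)^2e^{t-t_*}$ and $1+t\le\ell\,(1+t-t_*)$. Therefore, at all $t$,
\begin{equation}\label{ELL}
(1+t)^n\min\big(1,T^{-1/2}\big)\le{\cal C}\ell^{\,n},\qquad
\int_0^tdt'\,(1+t')^n\min\big(1,T(t')^{-1/2}\big)\le{\cal C}\ell^{\,n+1}.
\end{equation}
With \eq{CB} and \eq{MB} this gives $|A_n|\le{\cal C}\theta\,\ell^nA_0$ for $n\ge1$, and $|R_n|\le{\cal C}\ell^nA_0$. Hence $F_N$ has the correct initial value, and $A_0/2\le F_N\le2A_0$ for small $\gamma$. \eq{RES} and \eq{CP2} then lead to
\begin{equation}\label{LOG}
\left|\ln(A/F_N)\right|\le{\cal C}\,\gamma^{N+1}\ell^N\,t .
\end{equation}
For $t\le\gamma^{-m}$ we use \eq{LOG} at the order $N'=N+m+1$. Its right hand side is then at most ${\cal C}(\gamma\ell)^{N+1}\gamma\ell^m$, and $\gamma\ell^m$ is bounded. In addition, $|F_{N'}-F_N|\le{\cal C}(\gamma\ell)^{N+1}A_0$.

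For $\kappa=1$ no restriction on $t$ is needed. The part of $\LL_1$ without $\partial_z$ is now $(v_1-1)(v_1^2\partial_1^2+2v_1\partial_1)$, so $c^{(n)}_{00l}$ contributes to $r^{(n)}_{i0l}$ only with the factor $\theta-1=-e^{-t}$. By induction in \eq{REC}, all $r^{(n)}_{i0l}$, and all $c^{(n)}_{i0l}$ with $i\ge1$, are $O(e^{-t/2})$. The terms with $j\ge1$ are covered by the integral in \eq{ELL}. Thus $\int_0^t\epsilon_\pm\le{\cal C}(\gamma\ell)^{N+1}$ for all $t$.

We have proved the following. \emph{For all integers $N,m\ge0$ there are constants ${\cal C}$ and $\gamma_0>0$ such that, for $\gamma\le\gamma_0$, $t\le\gamma^{-m}$ and all $a_1,a_2$,}
\begin{equation}\label{ALL}
\boxed{\;\Big|A-\sum_{n=0}^N\gamma^nA_n\Big|\le{\cal C}\,(\gamma\ell)^{N+1}A_0,\qquad
\ell=1+\min\Big(\Delta Y,\ \ln\frac1\gamma\Big).\;}
\end{equation}
\emph{For $\kappa=1$ this holds for all $t\ge0$.}

The expansion parameter is therefore at most of order $\gamma\ln(1/\gamma)$, even when $\gamma\Delta Y\gg1$. For $\kappa=0$ some limit on $t$ is unavoidable, since tunnelling removes the amplitude when $\ln t\simeq1/(2\gamma)$~\cite{BMMSX}. That region is described by \eq{EXACT}.

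\subsection{The first correction}

For $n=1$ the sources in \eq{REC} are the coefficients of $\LL_1$ at $v_1=\theta$:
\begin{equation}
r^{(0)}_{020}=3\theta-\kappa,\quad r^{(0)}_{010}=\kappa-\theta,\quad r^{(0)}_{110}=\theta(2\kappa-3\theta),\quad
r^{(0)}_{100}=2\theta(\theta-\kappa),\quad r^{(0)}_{200}=\theta^2(\theta-\kappa).
\end{equation}
With $f_1=\theta-te^{-t}$, $f_2=1-e^{-2t}-2te^{-t}$ and $f_3=3f_2-2\kappa f_1$, integration gives
\begin{align}
A_1={}&\left[(3-\kappa)t-3\theta\right]\M_{020}+\left[\theta-(1-\kappa)t\right]\M_{010}\nonumber\\
&-f_3\,(\M_{110}+\M_{011})+2(f_2-\kappa f_1)(\M_{100}+\M_{001})\label{A1}\\
&+(\M_{200}+\M_{002})\int_0^tdr\,e^{-r}f_3(r)+\M_{101}\,e^{-t}\int_0^tdr\,f_3(r).\nonumber
\end{align}
This formula passes three checks.
\begin{itemize}
\item It is symmetric between projectile and target, although \eq{REC} treats them differently.

\item At order $\gamma^2a_1a_2$, the sum $A_0+\gamma A_1$ gives $-2\theta^2e^{2t}+2(t-\theta)e^t=-2(e^{2t}-e^t-te^t)$. This is the complete one loop diagram, $-2\int_0^tdt_1\int_0^{t_1}dt_2\,e^{t+t_1-t_2}$.

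\item On the exchange of $n$ Pomerons $\partial_z\to n$, so the terms linear in $t$ shift its intercept by $\gamma\Delta\,[(3-\kappa)n^2-(1-\kappa)n]$. For $\kappa=1$ this is the shift $2\gamma\Delta n^2$ used in Ref.~\cite{ROA}.
\end{itemize}
At fixed $t$ and $a_i$ we find $A/A_0=1+2\gamma(t-\theta)+O(\gamma^2)$. Hence the constant 2 in the upper bound of \eq{BOUND} cannot be reduced.

\subsection{Non-zero slope of the Pomeron}

For $\alpha'_\pom\ne0$ we regulate the transverse plane by a finite periodic lattice of cells $b$, and take $\kappa=0$. The variables $x$ and $a_i$ become vectors, and
\begin{equation}
L=\sum_b\Big\{\big[(\Lambda x)_b+x_b(1-x_b)\big]\partial_b+\gamma x_b\,\partial_b^2\Big\},\qquad A|_{t=0}=1-e^{-a_2\cdot x}.
\end{equation}
Here $\partial_b=\partial/\partial x_b$, and $\Lambda$ is $\alpha'_\pom/\Delta$ times the lattice Laplacian. The argument of section 2.2 applies unchanged to bounded functions that are smooth up to the boundary. We also use the symmetry $A(t;a_1,a_2)=A(t;a_2,a_1)$. It is the self-duality of interacting logistic Feller diffusions with a symmetric hopping kernel, proved in Ref.~\cite{HW}.

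The fan diagrams are summed by $\dot n=\Lambda n+n-n^2$ with $n(0)=x$. The corresponding cascade is
\begin{equation}\label{CASC}
dC_b=\big[(\Lambda C)_b+C_b\big]dt+\sqrt{2C_b}\;dB_b,\qquad C(0)=a .
\end{equation}
Since $e^{-C(r)\cdot n(t-r)}$ is a martingale in $r$, the function $F=1-\av{e^{-C(t)\cdot x}}$ equals $1-e^{-V}$, with $V=a\cdot n(t)$. It satisfies $(L-\partial_t)F=\gamma\sum_bx_b\partial_b^2F$.

Let $p=\partial_bn$, $q=-\partial_b^2n$ and $H=\Lambda+1-2n$. Then
\begin{equation}
\dot p=Hp,\qquad\dot q=Hq+2p^2,\qquad\dot n=Hn+n^2 .
\end{equation}
The evolution generated by $H$ preserves positivity and is dominated by $e^{t(\Lambda+1)}$. So the first equation gives $p\ge0$ and $\sum_{b'}p_{b'}\le e^t$, the second gives $0\le q\le2(e^t-1)\,p$, and the third gives $\sum_bx_b\partial_bn\le n$. With $\bar a=\max_ba_b$ we obtain
\begin{equation}
0\le-\sum_bx_b\partial_b^2F=e^{-V}\sum_bx_b\left[a\cdot q+(a\cdot p)^2\right]\le(2+\bar a)\,e^t\,Ve^{-V}\le(2+\bar a)\,e^tF .
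\end{equation}
By \eq{CP2}, the ratio $P_t(1-e^{-a\cdot x})/F$ lies between $\exp[-\gamma(2+\bar a)(e^t-1)]$ and 1 for every $x$.

Now write $P_t=P_{t_1}P_{t_2}$ with $t_1+t_2=t$. Applied to $P_{t_2}$, this bound replaces $A$ by $\av{A(t_1;a_1,C^{(2)}(t_2))}$, where $C^{(2)}$ solves \eq{CASC} with $a=a_2$. We exchange the two arguments and apply the bound again, with an independent cascade $C^{(1)}$ started at $a_1$. \emph{For any slope, any lattice size and any hadron profiles,}
\begin{equation}\label{SLOPE}
\boxed{\;\exp\Big[-\gamma\sum_{i=1}^2(2+\bar a_i)\left(e^{t_i}-1\right)\Big]\le
\frac{A}{1-\av{\exp\left[-\gamma\,C^{(1)}(t_1)\cdot C^{(2)}(t_2)\right]}}\le1 .\;}
\end{equation}
The denominator is the MPSI amplitude in the frame $(t_1,t_2)$. For bounded $a_i$ its relative error in the centre of mass frame is $O(\gamma e^{t/2})$, at every impact parameter. This is small up to nearly twice the rapidity at which large loops become important.

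\section{Physical observables}

\subsection{Total and elastic cross sections}

We return to $\alpha'_\pom=0$. For cells of area $\Sigma$, \eq{VAR} becomes $\gamma=G_{3\pom}^2/(\Delta^2\Sigma)$ and $a_i(b)=\Delta\,\Sigma\,g_i(b)/G_{3\pom}$. Thus $\gamma$ and $G_{3\pom}$ are independent parameters, as in Ref.~\cite{GLM}. For the Good--Walker states $i$ and $k$ the amplitude is
\begin{equation}\label{AIK}
A_{ik}(Y,b)=1-\prod_{b'}\Big\{1-A\big(t;\,a_i(\vec b^{\,\prime}),\,a_k(\vec b-\vec b^{\,\prime})\big)\Big\}.
\end{equation}
In the two channel model, with mixing coefficients $\alpha^2+\beta^2=1$,
\begin{equation}
a_{el}=\alpha^4A_{11}+2\alpha^2\beta^2A_{12}+\beta^4A_{22},\qquad
\sigma_{tot}=2\int d^2b\;a_{el},\qquad\sigma_{el}=\int d^2b\;a_{el}^2 .
\end{equation}

The errors of the separate cells do not accumulate. \eq{AIK} is the probability that at least one of several independent events occurs. If each event is kept with probability $\lambda\le1$, this probability remains at least $\lambda$ times its former value. We apply this with $\lambda=e^{-2\gamma t}$ to both $A\ge\lambda A_0$ and $A_0\ge\lambda A$. Denoting by $\sigma^{(0)}$ the cross sections calculated with \eq{A0}, we get
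\begin{equation}\label{SIG}
\left|\ln\frac{\sigma_{tot}}{\sigma^{(0)}_{tot}}\right|\le2\gamma\Delta Y,\qquad
\left|\ln\frac{\sigma_{el}}{\sigma^{(0)}_{el}}\right|\le4\gamma\Delta Y .
\end{equation}
As an illustration take the values $\Delta=0.23$ and $\gamma=0.0045$ quoted in Ref.~\cite{GLM}, and $Y=\ln(s/1\,{\rm GeV}^2)$. Then $2\gamma\Delta Y=0.039$ at $\sqrt s=13$~TeV and $0.045$ at 57~TeV. All omitted diagrams together change $\sigma_{tot}$ by less than 5\%, whatever the hadron profiles.

\subsection{Inelastic cross section}

According to the AGK rules~\cite{AGK}, the probability $G^{in}$ that at least one Pomeron is cut at rapidity $t_2$ is obtained by weighting each Pomeron crossing this rapidity by 2. This means that we evolve for a time $t_2$, substitute $x\to2x$, and evolve for $t_1=t-t_2$.

The substitution does not take us out of our family, since by \eq{H}
\begin{equation}
\M(2x;v_1,z,v_2)=\M(x;v_1/2,\,z+\ln2,\,v_2).
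\end{equation}
The subsequent flow of $\LL_0$ keeps $v_1\le1$, so \eq{L1B} applies at both stages. With $\theta_i=1-e^{-t_i}$ we obtain, for one cell,
\begin{equation}
e^{-2\gamma t}\le\frac{G^{in}}{\M\big(x;\ \theta_1+\tfrac12e^{-t_1}\theta_2,\ t+\ln2,\ \theta_2+\tfrac12e^{-t_2}\theta_1\big)}\le e^{2\gamma t}.
\end{equation}
For large $t_1$ and $t_2$ this reduces to the rule $T\to2T$ used in Ref.~\cite{GLM}, which now has an error bound.

\subsection{Comparison with other approaches}

\subsubsection{Net diagrams (Ref.~\cite{GLM})}

In the GLM model the dressed Pomeron is inserted into a formula for the net diagrams. For one cell this reads
\begin{equation}\label{NET}
-\ln\left(1-A^{GLM}\right)=\frac{a_1a_2\,G(T)}{1+(a_1+a_2)\,G(T)} .
\end{equation}
We test it in the limit $\gamma\to0$ at fixed $T$ and $a_i$, where only large loops survive. In this limit \eq{BOUND} gives $A\to\N(T;a_1,a_2)$. The first three moments of $W_a$ are $a$, $a^2+2a$ and $a^3+6a^2+6a$. With $a_+=a_1+a_2$, the cumulant expansion is
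\begin{equation}
-\ln(1-\N)=a_1a_2\Big\{T-(a_++2)\,T^2+\left(a_+^2+2a_1a_2+6a_++6\right)T^3+\dots\Big\}.
\end{equation}
Since $G=T-2T^2+6T^3-\dots$, \eq{NET} reproduces the first two terms, but has $a_+^2+4a_++6$ in the third. It misses the contribution $2a_1a_2\,(a_1a_2+a_1+a_2)\,T^3$, which is not suppressed by $\gamma$.

The difference persists at large $T$, where $\N$ tends to the known grey disc value $(1-e^{-a_1})(1-e^{-a_2})$~\cite{BMMSX}. For $a_1=a_2=2$ this is $0.748$, whereas \eq{NET} gives $1-e^{-4/5}=0.551$. \eq{NET} should therefore be replaced by \eq{A0}, which has the same parameters and needs a single integration.

\subsubsection{The cascade with merging (Ref.~\cite{ROA})}

The cascade studied by Roa is \eq{EVOL} with $\kappa=1$ and the initial condition $A=x$. His merging parameter is our $2\gamma$, and his $S$-matrix is $1-A$ at $x=1-e^{-2\gamma}$. We reach this initial condition by dividing by $a_2$ and letting $a_2\to0$, a limit that preserves our relative bounds. \eq{A0} becomes
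\begin{equation}\label{DIP}
S_0=1-\frac1\theta\Big\{1-\sum_{k\ge0}p_k\Big(\frac{x}{\gamma\theta}\Big)\,e_k\Big\},\qquad e_k=\av{\frac1{1+T\,\Gamma_k}},
\end{equation}
where $e_0=1$, $e_1=1-G(T)$ and $e_{k+1}=(1-e_k)/(kT)$ for $k\ge1$. By \eq{ALL}, $|S-S_0|\le{\cal C}\gamma\ln(1/\gamma)$ at all rapidities, and each further order gains another such factor.

Table~\ref{TAB} compares \eq{DIP} with the published values. The disagreement at large $t$ is already absent in our lowest order.

\begin{table}[ht]
\centering
\begin{tabular}{cccc}
\hline
$t=\Delta Y$ & exact~\cite{ROA} & resummed series~\cite{ROA} & \eq{DIP}\\
\hline
1 & 0.925 & 0.926 & 0.926\\
3 & 0.685 & 0.653 & 0.691\\
5 & 0.369 & 0.239 & 0.369\\
8 & 0.170 & 0.022 & 0.168\\
20 & 0.139 & 0.000 & 0.139\\
\hline
\end{tabular}
\caption{The $S$-matrix for $\gamma=0.015$. The second and third columns are quoted from Table IV of Ref.~\cite{ROA} (``exact'' and ``as published''). The last column is \eq{DIP} evaluated by hand.}
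\label{TAB}
\end{table}

\section{Conclusions}

The Pomeron calculus of the GLM model has a simple structure: its exact amplitude is the MPSI amplitude with a fluctuating intercept and fluctuating vertices, and the fluctuations do not depend on the hadrons. Neglecting them costs at most a factor $\exp(2\gamma\Delta Y)$. They can be restored order by order, with a parameter that does not grow beyond $\gamma\ln(1/\gamma)$. The restriction $Y\lesssim1/\gamma$ is thus removed, provided that the formula for the net diagrams is replaced by \eq{A0}.

These results have limits. We have not refitted the data, and the parameters of Ref.~\cite{GLM} may change when \eq{A0} is used. The representation by a positive average is proved for the triple Pomeron theory with $\alpha'_\pom=0$; with a four Pomeron vertex or a non-zero slope we have bounds. The constants in \eq{ALL}, unlike those in \eq{BOUND} and \eq{SLOPE}, have not been evaluated. Whether \eq{MAIN} has a counterpart for dipoles of variable size in QCD remains open.

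\end{document}
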